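\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage[english]{babel}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Extremals for operators from $H^p$ to $L^q$ when $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<p<1$. Brevig and S\o vik showed that a nonzero linear functional on $H^p$ can attain its norm only at an outer function. We prove the same for every operator from $H^p$ to an $L^q$ space in the optimal range $q>p$, and we identify the functions that occur: they are precisely the H\"older continuous functions without zeros in the closed disc. For fixed $q\leq1$, we show that the optimal order of smoothness is $(q-p)/(p(2-q))$, and that the largest logarithmic distance from an extremal to the normalized reproducing kernels has order $1/(q-p)$. For operators into arbitrary $q$-Banach spaces, the threshold for outerness lies strictly between $p$ and $1$.
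\end{abstract}


\maketitle

\section{Introduction}
Let $H^p$ be the Hardy space of the unit disc $\D$, with $\|\cdot\|_p$ computed with respect to normalized arc length $m$ on the unit circle $\T$. Given a nonzero bounded linear operator $T$ from $H^p$ to a complex quasi-Banach space, we call $f$ an \emph{extremal} for $T$ when $\|f\|_p=1$ and $\|Tf\|=\|T\|$.

\begin{theorem}\label{thm:main}
Let $0<p<1$. The following are equivalent for a function $f$ of norm $1$ in $H^p$.
\begin{enumerate}
\item[(a)] For some $q>p$ and some measure $\nu$, the function $f$ is an extremal for an operator from $H^p$ to $L^q(\nu)$.
\item[(b)] For some $q>p$ and some measure $\nu$ on $\D$, the function $f$ is an extremal for the inclusion of $H^p$ in $L^q(\nu)$.
\item[(c)] The function $f$ extends to a H\"older continuous function without zeros on $\overline{\D}$.
\end{enumerate}
In particular, every extremal for an operator from $H^p$ to $L^q(\nu)$ with $q>p$ is outer.
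\end{theorem}

Brevig and S\o vik~\cite[Theorem~1]{BSo} proved the final assertion for linear functionals, that is, when $\nu$ is a point mass. By the Hahn--Banach theorem, an extremal for an operator into a Banach space is also an extremal for a functional, so their theorem covers $q\geq1$. Their proof rests on the triangle inequality, which is not available for $p<q<1$.

Neither restriction on the exponents can be removed. If $q\leq p$, then every inner function is an extremal for the inclusion of $H^p$ in $L^q(\T)$; see Andersson, Bampouras, and Llinares~\cite{ABL} for the extremals of the backward shift in this range. If $p\geq1$, then every function of norm $1$ is an extremal for some functional.

The proof of Theorem~\ref{thm:main} also gives a characterization for functionals.

\begin{corollary}\label{cor:weights}
Let $w$ be a probability density on $\T$. There are $0<p<1$ and an extremal $f$ for a linear functional on $H^p$ with $|f|^p=w$ if and only if $w$ agrees almost everywhere with a strictly positive H\"older continuous function.
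\end{corollary}

We next fix $0<p<q\leq1$ and write $\mathcal{E}_{p,q}$ for the set of all extremals for operators from $H^p$ to $L^q$ spaces. It contains $\mathcal{E}_{p,1}$, the set of extremals for functionals. For $\beta>0$ and $n=\lfloor\beta\rfloor+1$, the H\"older--Zygmund space $\Lambda_\beta$ consists of the analytic functions $\varphi$ for which
\[\|\varphi\|_{\Lambda_\beta}=\|\varphi\|_\infty+\sup_{z\in\D}\,(1-|z|)^{n-\beta}|\varphi^{(n)}(z)|<\infty.\]

\begin{theorem}\label{thm:smooth}
Let $0<p<q\leq1$ and set
\[\beta=\frac{q-p}{p(2-q)}.\]
\begin{enumerate}
\item[(a)] Every $f$ in $\mathcal{E}_{p,q}$ is of the form $e^\varphi$ with $\varphi$ in $\Lambda_\beta$.
\item[(b)] There is $\varepsilon=\varepsilon(p,q)>0$ such that $e^\varphi/\|e^\varphi\|_p$ is in $\mathcal{E}_{p,q}$ whenever $\|\varphi\|_{\Lambda_\beta}\leq\varepsilon$.
\end{enumerate}
\end{theorem}

By (b), no smaller linear space can replace $\Lambda_\beta$ in (a). For functionals, the transfer of analyticity and smoothness from the kernel to the extremals has been studied, also when $p<1$, by Burchaev, V.~G.~Ryabykh, and G.~Yu.~Ryabykh~\cite{BRR,BR}.

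The extremal for evaluation at a point $a$ of $\D$ is the normalized kernel $K_a(z)=(1-|a|^2)^{1/p}(1-\overline{a}z)^{-2/p}$. We measure how far other extremals can be from these by
\[D(p,q)=\sup_{f\in\mathcal{E}_{p,q}}\ \inf_{a\in\D}\ \sup_{z\in\D}\ \biggl|\log\frac{|f(z)|}{|K_a(z)|}\biggr|.\]

\begin{theorem}\label{thm:distance}
For every $0<q_0\leq1$ there are $c,C>0$ such that
\[\frac{c}{q-p}\leq D(p,q)\leq\frac{C}{q-p}\]
whenever $q_0\leq q\leq1$ and $0<p<q$.
\end{theorem}

Thus an extremal for a functional has the modulus of some $K_a$ up to a factor $e^{C/(1-p)}$ with $C$ absolute, and this is optimal apart from the value of $C$.

It is natural to ask whether $L^q(\nu)$ can be replaced by any $q$-Banach space, that is, any quasi-Banach space in which $\|x+y\|^q\leq\|x\|^q+\|y\|^q$. The answer depends on $q$.

\begin{theorem}\label{thm:threshold}
For every $0<p<1$ there is a number $q_*$ with $p<q_*<1$ such that the following holds.
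\begin{enumerate}
\item[(a)] If $q_*<q\leq1$, then every extremal for an operator from $H^p$ to a $q$-Banach space is outer.
\item[(b)] If $p<q<q_*$, then some operator from $H^p$ to a $q$-Banach space has an extremal that is not outer.
\end{enumerate}
\end{theorem}

We do not know the value of $q_*$, and we do not have an exact description of $\mathcal{E}_{p,q}$ for a fixed $q$.

Our substitute for the triangle inequality is a second variation. The computation is modelled on Weissler's necessary condition for complex hypercontractivity~\cite{Weissler}, and its outcome is an inequality of Helson--Szeg\H{o} type~\cite{HS}. The first variation for functionals is in~\cite[Lemma~3]{BSa}. As in~\cite{BSo}, inner factors are detected with the multiplier $\mre I$ of de Leeuw and Rudin~\cite{dLR}. Other borrowed techniques are credited where they are used.

\section{Proofs}
For $0<p<q\leq1$ and $\beta$ as in Theorem~\ref{thm:smooth}, we set
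\[r=\frac{1}{1+\beta}\qquad\text{and}\qquad\kappa=\frac{p(2-q)}{q(2-p)}=\frac{r}{2-r}.\]
Then $\kappa<1$ and $1-r=(q-p)/(p+q-pq)\geq q-p$. We write $\|\cdot\|_{s,\mu}$ for the (quasi-)norm of $L^s(\mu)$, and $\E$ for integration against the probability measure called $\mu$. We use standard facts about $H^p$ from~\cite{Duren}. We also use that the H\"older--Zygmund class of order $\beta$ on $\T$ is a Banach algebra with analytic part $\Lambda_\beta$, on which the Riesz projection is bounded and smooth functions operate.

\begin{lemma}\label{lem:variation}
Let $0<p<q\leq1$, let $\mu$ and $\sigma$ be probability measures, and let $V$ be a subspace of $L^\infty(\mu)$ containing the constants. Suppose that $S\colon V\to L^q(\sigma)$ is linear and that
\begin{equation}\label{eq:S}
S1=1\qquad\text{and}\qquad\|Su\|_{q,\sigma}\leq\|u\|_{p,\mu}
\end{equation}
for all $u$ in $V$. Then $\|Su\|_{2,\sigma}\leq\|u\|_{2,\mu}$ and $\int Su\,d\sigma=\E u$ for all $u$ in $V$. If moreover $\E u=0$, then
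\begin{equation}\label{eq:HS}
|\E u^2|\leq\kappa\,\E|u|^2.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat the case $\E u=0$. For $0<s\leq1$ we have
\[|1+y|^s=1+s\mre y+\frac{s}{4}\bigl(s|y|^2-(2-s)\mre (y^2)\bigr)+O(|y|^3)\]
as $y\to0$, and for all complex $y$ we have
\begin{equation}\label{eq:taylor}
\bigl||1+y|^s-1-s\mre y\bigr|\leq C|y|^2.
\end{equation}
Put $Y=Su$. Applying \eqref{eq:S} to $1+tu$ for small complex $t$ gives
\begin{equation}\label{eq:expand}
\int|1+tY|^q\,d\sigma\leq1+\frac{q}{4}\bigl(p|t|^2\,\E|u|^2-(2-p)\mre(t^2\,\E u^2)\bigr)+O(|t|^3).
\end{equation}
The average of $(|1+tY|^q-1)/|t|^2$ over $\arg t$ is nonnegative by subharmonicity, and tends pointwise to $q^2|Y|^2/4$. Fatou's lemma therefore yields
\begin{equation}\label{eq:L2}
q\int|Y|^2\,d\sigma\leq p\,\E|u|^2.
\end{equation}
By \eqref{eq:taylor} and dominated convergence, the left-hand side of \eqref{eq:expand} can now be expanded to second order along each ray. The first order terms give $\int Y\,d\sigma=0$. On a ray where $t^2\,\E u^2\geq0$, the second order terms give
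\[(2-p)|\E u^2|\leq p\,\E|u|^2+2(1-q)\int|Y|^2\,d\sigma.\]
Inserting \eqref{eq:L2}, we obtain \eqref{eq:HS}.
\end{proof}

We call a probability density $w$ on $\T$ \emph{admissible} for $(p,q)$ if a map $S$ as in Lemma~\ref{lem:variation} exists for $d\mu=w\,dm$ and $V=H^\infty$. The next lemma is a variant of the Riesz--Thorin argument, in the form that Calder\'on and Zygmund~\cite{CZ} used for exponents below $1$.

\begin{lemma}\label{lem:interpolation}
Let $w$ be admissible and $A>0$. If $h$ in $H^\infty$ has no zeros and a branch of its argument satisfies $|\arg h|\leq A$ in $\D$, then
\[|\E h|\leq e^{4A^2/q^2}\|h\|_{r,\mu}.\]
\end{lemma}

\begin{proof}
By dilation and bounded convergence, we may assume that $\varphi=\log h$ is bounded. After adding a constant to $\varphi$, we have $\E|h|^r=1$ and $\E(|h|^r\mim\varphi)=0$, while $\mim\varphi$ still takes its values in an interval of length $2A$. Hoeffding's lemma for the probability measure $|h|^r\,d\mu$ gives
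\[\E\bigl(|h|^re^{\lambda\mim\varphi}\bigr)\leq e^{A^2\lambda^2/2},\qquad\lambda\in\mathbb{R}.\]
The function $\ell(z)=r/2+(2-r)(z-1/2)$ satisfies $\ell(1/2)=r/2$, $\ell(1)=1$, and $\ell(1/q)=r/p$. If $(x,s)$ is $(1/2,2)$ or $(1/q,p)$, it follows that
\[\|e^{\ell(x+it)\varphi}\|_{s,\mu}\leq e^{s(2-r)^2A^2t^2/2}\leq e^{4A^2t^2}.\]
Set $F(z)=e^{4A^2(z-1)^2}S(e^{\ell(z)\varphi})$. By Lemma~\ref{lem:variation}, this is an entire function with values in $L^2(\sigma)$, and it tends to $0$ at infinity in the strip $1/2\leq\mre z\leq1/q$. On both boundary lines, $\|F(z)\|_{1/\mre z,\sigma}\leq e^{4A^2/q^2}$.

We may assume that $F(1)=Sh$ is nonzero. Let $g=|Sh|/\|Sh\|_{1,\sigma}$ and
\[\psi(z)=\int_{\{g>0\}}|F(z)g^{1/q-z}|^q\,d\sigma.\]
Summing the Taylor series of $F$ pointwise shows that $F$ is entire at $\sigma$-almost every point and locally dominated by a function in $L^2(\sigma)$. Hence $\psi$ is continuous on the strip and subharmonic inside it. H\"older's inequality gives $\psi(z)\leq\|F(z)\|_{1/\mre z,\sigma}^q$. By Lemma~\ref{lem:variation} and the maximum principle,
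\[|\E h|\leq\|Sh\|_{1,\sigma}=\psi(1)^{1/q}\leq e^{4A^2/q^2}.\qedhere\]
\end{proof}

We say that $w$ is \emph{centered} if $\E\zeta=0$, where $\zeta$ is the variable on $\T$. For an automorphism $\tau$ of $\D$, the map $f\mapsto f_\tau=(f\circ\tau)(\tau')^{1/p}$ is a surjective isometry of $H^p$. It therefore takes an extremal to an extremal for another operator with the same target. Since a nonatomic probability measure on $\T$ has a conformal barycenter~\cite{DE}, we can always choose $\tau$ so that $|f_\tau|^p$ is centered.

Our test functions are, for $y>0$,
\[k_y(z)=\frac{y(1+z)}{y(1+z)+1-z}.\]
They map $\D$ onto the disc with diameter $(0,1)$. With $x=\tan(\theta/2)$ we have $k_y(e^{i\theta})=y/(y-ix)$. Thus $|k_y|^2=\mre k_y$ on $\T$, and $y\,\partial_yk_y=k_y-k_y^2$.

\begin{lemma}\label{lem:bound}
Let $q_0\leq q\leq1$ and $0<p<q$. If $w$ is admissible and centered, then $|\log w|\leq Cp/(q-p)$ almost everywhere, where $C$ depends only on $q_0>0$.
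\end{lemma}

\begin{proof}
All constants in this proof depend only on $q_0$. Set $\gamma=(1-\kappa)/4$, so that
\[\frac{q-p}{4}\leq\frac{1-r}{4}\leq\gamma\leq\frac{1-r}{2}.\]
We first prove that $|\log w|\leq C/\gamma$ at every Lebesgue point of $w$. By rotation we may take this point to be $1$. Let $M(y)=\E|k_y|^2$. Then $0<M\leq1$ and $M(1)=1/2$. Moreover, $M(y)/y$ is the half-plane Poisson integral of $w/(1+x^2)$ at $iy$, so it tends to $w(1)$ as $y\to0$. Since $yM'=M-\mre\E k_y^2$, we get
\begin{equation}\label{eq:logw}
|\log(2w(1))|\leq\int_0^1\frac{|\E k_y^2|}{M(y)}\,\frac{dy}{y}.
\end{equation}

\emph{Step 1: a doubling estimate.} Write $b=\E k_y$, $v=\E|k_y-b|^2=M-|b|^2$, and $\Delta=\E(k_y-b)^2$. Then $\mre b=M$, $|1-2b|\leq1$, and $yb'=b-b^2-\Delta$. By \eqref{eq:HS} we have $|\Delta|\leq\kappa v$, so
\[yv'=\mre\bigl((1-2\overline{b})(b-b^2-\Delta)\bigr)=(1-2M)v-\mre\bigl((1-2\overline{b})\Delta\bigr)\leq(1+\kappa)v.\]
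Let $y\leq1$ and $a=(1-y)/(1+y)$. The function $k_y(\zeta)(1-a\zeta)(1-\overline{\zeta})$ is a multiple of $\zeta-\overline{\zeta}$, so it has mean zero. As $w$ is centered, this says that
\[(1+a)b=\E\bigl((k_y-b)(a\zeta+\overline{\zeta})\bigr).\]
Hence $|b|^2\leq v$, and so $v\leq M\leq2v$ on $(0,1]$. We integrate the inequality for $v'$, and use $M\leq2M(1)$ on $[1,\infty)$, to obtain
\begin{equation}\label{eq:doubling}
M(Y)\leq4(Y/y)^{1+\kappa}M(y),\qquad0<y\leq1,\quad Y\geq y.
\end{equation}

\emph{Step 2: cancellation.} Let $s=1-\gamma$ and $y\leq1$. We apply the formula $X^{-s}=\pi^{-1}\sin(\pi\gamma)\int_0^\infty\lambda^{-s}(X+\lambda)^{-1}\,d\lambda$ to $X=1+x^2/y^2$. By \eqref{eq:doubling},
\begin{align*}
\E|k_y|^{2s}&=\frac{\sin(\pi\gamma)}{\pi}\int_0^\infty\frac{M(y\sqrt{1+\lambda})}{\lambda^s(1+\lambda)}\,d\lambda\\
&\leq4\gamma M(y)\int_0^\infty\frac{\lambda^{\gamma-1}}{(1+\lambda)^{2\gamma}}\,d\lambda\leq8M(y).
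\end{align*}
Since $s\geq r$ and $1+\gamma\leq1/s\leq4/3$, Lemma~\ref{lem:interpolation} gives
\begin{equation}\label{eq:cancel}
|\E k_y^2|\leq C\|k_y^2\|_{s,\mu}\leq CM(y)^{1+\gamma}.
\end{equation}

\emph{Step 3: decay.} Here we use a Moser iteration. Let $g=y+k_y$ with $y\leq1$. Then $\log g$ is bounded and $|\arg g|\leq\pi/2$. For $0<\varepsilon\leq1/2$, Lemma~\ref{lem:interpolation} gives
\[\cos(\pi\varepsilon/2)\,\E|g|^\varepsilon\leq|\E g^\varepsilon|\leq e^{C\varepsilon^2}\bigl(\E|g|^{r\varepsilon}\bigr)^{1/r},\]
whence $\|g\|_{\varepsilon,\mu}\leq e^{C\varepsilon}\|g\|_{r\varepsilon,\mu}$. Using this for $\varepsilon=r^j/2$ with $j=0,1,2,\ldots$, we find that
\[\log\|g\|_{1/2,\mu}\leq C/\gamma+\E\log|g|.\]
By \eqref{eq:HS} for $u=\log g-\E\log g$, the variance of $\log|g|$ is at most $(1+\kappa)/(1-\kappa)$ times that of $\arg g$, hence at most $C/\gamma$. Since $w$ is centered, the arc $\mre\zeta\leq1/2$ has $\mu$-measure at least $1/3$. On this arc $|g|\leq3y$. Chebyshev's inequality now gives $\E\log|g|\leq\log(3y)+C/\sqrt{\gamma}$. As $|k_y|\leq\min(1,|g|)$, we conclude that
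\begin{equation}\label{eq:decay}
M(y)\leq\E|g|^{1/2}\leq e^{C/\gamma}y^{1/2}.
\end{equation}
By \eqref{eq:cancel} and \eqref{eq:decay}, the integral in \eqref{eq:logw} is at most $C\int_0^1y^{\gamma/2-1}\,dy$. Thus $|\log w|\leq C/(q-p)$ almost everywhere.

\emph{Step 4: small $p$.} It remains to gain the factor $p$, and for this we may assume that $p$ is small in terms of $q_0$. Then $1/C\leq w\leq C$ and $\kappa\leq Cp$, and it is enough to prove that $\|w-1\|_\infty\leq Cp$. Polarizing \eqref{eq:HS} gives $|\E(\zeta u)|\leq\kappa\|u\|_{2,\mu}\leq Cp\|u\|_2$ for $u$ in $H^\infty$, so
\begin{equation}\label{eq:wL2}
\|w-1\|_2\leq Cp.
\end{equation}
Let $n=\lfloor p^{-1/2}\rfloor$ and $h_a(z)=(1-az)^{-n-1}$ for $a$ in $\D$. Then $|h_a|^p=|1-a\zeta|^{-\varepsilon}$ with $\varepsilon\leq2\sqrt{p}\leq1/4$. This function has $L^2(m)$ norm at most $C$, and its integral against $m$ is at most $1+C\varepsilon^2$, since that of $\log|1-a\zeta|$ vanishes. By \eqref{eq:wL2} we get $\E|h_a|^p\leq1+Cp$, and so $\|Sh_a\|_{q_0,\sigma}\leq C$.

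At $\sigma$-almost every point, $Sh_a=\sum_j\binom{j+n}{j}S(z^j)a^j$ is analytic in $a$. The $j$th coefficient of a function in $H^{q_0}$ is at most $Cj^{1/q_0}$ times its norm for $j\geq1$, by~\cite[Theorem~6.4]{Duren}. Integrating the $q_0$th power of this estimate against $\sigma$ gives
\[\binom{j+n}{j}\|S(z^j)\|_{q_0,\sigma}\leq Cj^{1/q_0}.\]
Let $N=\lceil4/q_0\rceil$. We may assume that $n\geq N$. If also $j\geq N$, then $\binom{j+n}{j}\geq\binom{j}{N}\binom{n}{N}\geq(jn/N^2)^N$. Since $\|S(z^j)\|_{2,\sigma}\leq1$, the Cauchy--Schwarz inequality yields
\[|\E\zeta^j|\leq\|S(z^j)\|_{1,\sigma}\leq\|S(z^j)\|_{q_0,\sigma}^{q_0/2}\leq Cj^{1/2}(jn)^{-2}\leq Cpj^{-3/2}.\]
Using \eqref{eq:wL2} for $j<N$ and summing the Fourier series of $w-1$ completes the proof.
\end{proof}

Our last lemma produces extremals. We combine it with the observation, which goes back to Glimm~\cite{Glimm}, that a spectral gap and a gain of integrability give a contractive gain of integrability. Let $P_a=|K_a|^p$ be the Poisson kernel. If $\nu$ is a probability measure on $\D$ and $w=\int P_a\,d\nu(a)$ is bounded, then every $u$ in $H^2$ satisfies $\int u\,d\nu=\E u$ and
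\begin{equation}\label{eq:gap}
\|u\|_{2,\mu}^2-\|u\|_{2,\nu}^2=\int_\D\int_\T|u-u(a)|^2P_a\,dm\,d\nu(a).
\end{equation}

\begin{lemma}\label{lem:embedding}
Let $\nu$ be a probability measure on $\D$ such that $w=\int P_a\,d\nu(a)$ and $1/w$ are bounded. Let $s=2q/p>2$ and suppose that
\begin{equation}\label{eq:hyper}
(s-1)\|u\|_{s,\nu}^2\leq\|u\|_{2,\mu}^2
\end{equation}
for all $u$ in $H^2$ with $\E u=0$. Then an outer function $f$ with $|f|^p=w$ on $\T$ is an extremal for the inclusion of $H^p$ in $L^q(|f|^{-q}\,d\nu)$.
\end{lemma}

\begin{proof}
Write $g$ in $H^2$ as $c+u$ with $\E u=0$. We claim that
\[\|g\|_{s,\nu}^2\leq|c|^2+(s-1)\|u\|_{s,\nu}^2.\]
This is clear if $c=0$. Otherwise, the function $t\mapsto\|c+tu\|_{s,\nu}^2$ has derivative zero at $t=0$, and its second derivative is at most $2(s-1)\|u\|_{s,\nu}^2$ by H\"older's inequality. This proves the claim, and \eqref{eq:hyper} gives $\|g\|_{s,\nu}\leq\|g\|_{2,\mu}$.

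If $h$ in $H^p$ has outer factor $O$, we take $g=O^{p/2}$ and get $\|h\|_{q,\nu}\leq\|h\|_{p,\mu}=\|hf\|_p$. There is equality for $h=1$, and every function in $H^p$ is of the form $hf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (b) implies (a). We prove that (a) implies (c) in the precise form of Theorem~\ref{thm:smooth}~(a). By the Hahn--Banach theorem we may assume that $q\leq1$. Let $f$ be an extremal for $T\colon H^p\to L^q(\nu)$ with $\|T\|=1$, and set
\[w=|f|^p,\qquad d\sigma=|Tf|^q\,d\nu,\qquad Su=\frac{T(uf)}{Tf}.\]
Then \eqref{eq:S} holds on $V=\{u\in L^\infty(\T):uf\in H^p\}$. In particular, $w$ is admissible.

If $f=IF$ is the inner--outer factorization, then $f\mre I=(I^2+1)F/2$ on $\T$, so $\mre I$ is in $V$. Since $\kappa<1$, \eqref{eq:HS} shows that the real-valued functions in $V$ are constant. Hence $I$ is constant and $f$ is outer.

Lemma~\ref{lem:bound}, applied to a centered $|f_\tau|^p$, shows that $w$ and $1/w$ are bounded. Let $W$ be the Riesz projection of $w$ and let $n=\lfloor\beta\rfloor+1$. Then $(n+1)r>1$, so Lemma~\ref{lem:interpolation} gives, with constants independent of $a$ in $\D$,
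\[\frac{|(z^nW)^{(n)}(a)|}{n!}=\bigl|\E(1-\overline{a}\zeta)^{-n-1}\bigr|\leq C\|(1-\overline{a}z)^{-n-1}\|_r\leq C(1-|a|)^{\beta-n}.\]
Thus $z^nW$ is in $\Lambda_\beta$. It follows that $w=2\mre W-1$, and then $\log w$, belong to the H\"older--Zygmund class of order $\beta$ on $\T$. As $f$ is outer, $\log f$ is in $\Lambda_\beta$. This gives (c).

Now assume (c). Then $f$ is outer, and $w=|f|^p$ is strictly positive on $\T$ and H\"older continuous of some order $0<\alpha<1$. Let $c_j=4^{-j}\min w$ and $\rho_j=1-c\,8^{-j/\alpha}$, where $c>0$ is small. Starting from $R_0=w$, define
\[w_j=R_j-2c_{j+1},\qquad R_{j+1}=R_j-P_{\rho_j}*w_j=R_j-P_{\rho_j}*R_j+2c_{j+1}.\]
The H\"older seminorm of $R_j$ is at most $2^j$ times that of $w$. Hence
\[\|R_j-P_{\rho_j}*R_j\|_\infty\leq C2^j(1-\rho_j)^\alpha\leq c_{j+1}\]
for all $j$ if $c$ is small enough. It follows that $c_j\leq R_j\leq3c_j$ for $j\geq1$. Consequently $0\leq w_j\leq C4^{-j}$ and $w=\sum_{j\geq0}P_{\rho_j}*w_j$. In other words, $w=\int P_a\,d\nu(a)$ for the probability measure $\nu$ defined by
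\[\int_\D g\,d\nu=\sum_{j=0}^\infty\int_\T g(\rho_j\zeta)w_j(\zeta)\,dm(\zeta).\]

The bound on $w_j$ shows that the inclusion of $H^2$ in $L^2(\nu)$ is compact. The supremum $\vartheta$ of $\|u\|_{2,\nu}$ over all $u$ in $H^2$ with $\E u=0$ and $\|u\|_{2,\mu}\leq1$ is therefore attained, and $\vartheta<1$ by \eqref{eq:gap}. For the same functions $u$, the estimate $|u(z)|^2\leq\|u\|_2^2/(1-|z|)$ gives
\[\int_\D|u|^{2+\alpha}\,d\nu\leq C\sum_{j=0}^\infty4^{-j}8^{j/2}\leq C.\]
By H\"older's inequality between the exponents $2$ and $2+\alpha$, \eqref{eq:hyper} holds for all $s>2$ sufficiently close to $2$. Lemma~\ref{lem:embedding} with $q=ps/2$ gives (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weights}]
Necessity is part of Theorem~\ref{thm:main}. For sufficiency, note that the measure $\nu$ and the exponent $s$ just constructed depend only on $w$. Apply Lemma~\ref{lem:embedding} with $p=2/s$ and $q=1$. Then $f$ is an extremal for the functional $g\mapsto\int(g/f)\,d\nu$.
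\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Part (a) was established above. In the proof of (b), constants depend only on $p$ and $q$. Let $f=e^\varphi/\|e^\varphi\|_p$ and $w=|f|^p$, where $\|\varphi\|_{\Lambda_\beta}\leq\varepsilon\leq1$. Then $w=1+2\mre U$ with $U(0)=0$ and $\|U\|_{\Lambda_\beta}\leq C\varepsilon$. With $n=\lfloor\beta\rfloor+1$, the analytic function $\Psi=(z^nU)^{(n)}/(n!\,z)$ satisfies $|\Psi(z)|\leq C\varepsilon(1-|z|^2)^{\beta-n}$. Let $dA$ be normalized area measure on $\D$, and define a probability measure and an operator by
\[d\sigma=2\beta(1-|z|^2)^{2\beta-1}\,dA,\qquad Rh=\frac{1}{2\beta}(1-|z|^2)^{n+1-2\beta}\,\overline{\Psi}\,h'.\]
Then $|Rh|\leq C\varepsilon(1-|z|^2)^{1-\beta}|h'|$. Since $(2-q)\beta=q/p-1$, we get
\begin{align*}
\|Rh\|_{2,\sigma}^2&\leq C\varepsilon^2\int_\D|h'|^2(1-|z|^2)\,dA\leq C\varepsilon^2\|h\|_2^2,\\
\|Rh\|_{q,\sigma}^q&\leq C\varepsilon^q\int_\D|h'|^q(1-|z|^2)^{q+q/p-2}\,dA\leq C\varepsilon^q\|h\|_p^q.
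\end{align*}
The last step combines the usual derivative estimate in Bergman spaces with the Hardy--Littlewood inequality $\int_\D|h|^q(1-|z|^2)^{q/p-2}\,dA\leq C\|h\|_p^q$; see~\cite[Theorem~5.11]{Duren}. Testing on monomials shows that
\begin{equation}\label{eq:mean}
\int_\D Ru\,d\sigma=\int_\T u\,(w-1)\,dm,\qquad u\in H^2.
\end{equation}
Put $Sh=h(0)+Rh$. We claim that, if $\varepsilon$ is small, then
\begin{equation}\label{eq:claim}
\|Sh\|_{q,\sigma}\leq\|h\|_{p,\mu},\qquad h\in H^p.
\end{equation}
As $S1=1$, this makes $f$ an extremal for the operator $g\mapsto S(g/f)$.

If $|h(0)|^p\leq\|h\|_p^p/2$, then $\|Sh\|_{q,\sigma}^q\leq(2^{-q/p}+C\varepsilon^q)\|h\|_p^q$, and \eqref{eq:claim} follows from $w\geq1-C\varepsilon$. We may thus assume that $h(0)=1$ and $\|h\|_p^p=1+\delta$ with $0\leq\delta\leq1$.

Fix an integer $N\geq2/p$ and let $s=Np$. Write $h=IG^N$ with $I$ inner, $G$ outer, and $G(0)>0$, and put $g=IG$. Then $\|g\|_s^s=\|G\|_s^s=1+\delta$, $1\leq G(0)\leq1+\delta$, and $g(0)=G(0)^{1-N}\geq1-N\delta$. Since $s\geq2$, we have $|1+y|^s\geq1+s\mre y+c(|y|^2+|y|^s)$ for all complex $y$. It follows that $X=|g-1|+|G-1|$ satisfies $\int(X^2+X^s)\,dm\leq C\delta$. As $|h-1|=|gG^{N-1}-1|\leq C(X+X^N)$, we obtain
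\begin{equation}\label{eq:modular}
\int_\T\min\bigl(|h-1|^2,|h-1|^p\bigr)\,dm\leq C\delta.
\end{equation}

We split $h-1$ with an analytic cut-off of the kind used by Bourgain~\cite{Bourgain}. Let $\psi$ be outer with $|\psi|=\min(1,|h-1|^{-1})$ on $\T$ and $\psi(0)>0$. Then
\[\|1-\psi\|_2^2\leq2(1-\psi(0))\leq2\int_\T\log^+|h-1|\,dm\leq C\delta.\]
Set $b=(h-1)(1-\psi)^N$ and $u=h-1-b$. On $\T$ we have $|u|\leq C\min(|h-1|,1)$. We also have $|b|^p\leq C|1-\psi|^2$ where $|h-1|\leq1$, and $|b|^p\leq C|h-1|^p$ elsewhere. By \eqref{eq:modular},
\[\|u\|_2^2+\|b\|_p^p\leq C\delta.\]

Let $\lambda=\mre\int u\,(w-1)\,dm$. By \eqref{eq:taylor}, we have $\bigl||h|^p-1-p\mre u\bigr|\leq C|u|^2+|b|^p$. Hence
\[\|h\|_{p,\mu}^p=1+\delta+\int_\T(|h|^p-1)(w-1)\,dm\geq1+p\lambda+(1-C\varepsilon)\delta.\]
For small $\varepsilon$, Bernoulli's inequality gives $\|h\|_{p,\mu}^q\geq1+q\lambda+\delta/2$. On the other hand, \eqref{eq:taylor} and \eqref{eq:mean} give
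\[\|Sh\|_{q,\sigma}^q\leq\|1+Ru\|_{q,\sigma}^q+\|Rb\|_{q,\sigma}^q\leq1+q\lambda+C\varepsilon^2\delta+C\varepsilon^q\delta^{q/p}.\]
Since $\delta^{q/p}\leq\delta$, this proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
Given $f$ in $\mathcal{E}_{p,q}$, choose $\tau$ so that $|f_\tau|^p$ is centered, and let $a=\tau(0)$. Then $|f/K_a|=|f_\tau\circ\tau^{-1}|$. Since $f$ is outer, the upper bound follows from Lemma~\ref{lem:bound}.

For the lower bound, put $\eta=q/p-1$. Suppose first that $\eta\leq\eta_0$, where $\eta_0>0$ is a small absolute constant. Let $\delta=e^{-1/(20\eta)}\leq1/4$, and let $\nu$ be the probability measure on $[0,1-\delta]$ with density proportional to $(1-t)^{-1/2}$. The weight $w=\int P_t\,d\nu(t)$ is continuous. We have $w\geq1/12$, because $P_t\geq1/3$ for $t\leq1/2$, and
\[w(1)\geq\int\frac{d\nu(t)}{1-t}=\delta^{-1/2}.\]
Let $u$ in $H^2$ satisfy $\E u=0$ and $\|u\|_{2,\mu}=1$. Integration by parts and the Cauchy--Schwarz inequality give the Hardy inequality
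\[\|u\|_{2,\nu}^2\leq\int|u-u(0)|^2\,d\nu\leq16\int(1-t)^2|u'(t)|^2\,d\nu(t).\]
Since $(1-t)^2|u'(t)|^2\leq\int|u-u(t)|^2P_t\,dm$, we infer from \eqref{eq:gap} that $\|u\|_{2,\nu}^2\leq16/17$. Moreover, $|u|^2\leq12/\delta$ on the support of $\nu$. For $s=2q/p=2+2\eta$, we get
\[(s-1)^{s/2}\|u\|_{s,\nu}^s\leq(1+2\eta)^{1+\eta}\,12^\eta\,e^{1/20}\,\frac{16}{17}\leq1\]
if $\eta_0$ is small. By Lemma~\ref{lem:embedding}, $w=|f|^p$ for some $f$ in $\mathcal{E}_{p,q}$.

Suppose that $|\log(w/P_a)|\leq B$ on $\T$. Then $\max P_a=1/\min P_a\leq12e^B$, so $\delta^{-1/2}\leq w(1)\leq12e^{2B}$. For small $\eta_0$ this forces $B\geq1/(100\eta)$. Dividing by $p$, we get $D(p,q)\geq1/(100(q-p))$.

If $\eta>\eta_0$, then $q-p\geq q_0\eta_0/(1+\eta_0)$, and it suffices to show that $D(p,q)\geq1/8$. By~\cite[Theorem~4.1]{BBSS}, the functional $g\mapsto g'(0)$ has an extremal $f$ that is a multiple of $(1+\rho z)^{2/p}$, where $\rho=\sqrt{p/(2-p)}$. The first and second Fourier coefficients of $\log|f/K_a|$ are $(\rho-\overline{a})/p$ and $-(\rho^2+\overline{a}^2)/(2p)$. Either $|\rho-\overline{a}|\geq\rho/4$ or $|\rho^2+\overline{a}^2|\geq\rho^2$, so one of them has modulus at least $1/8$.
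\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $Q$ be the set of $q$ in $(p,1]$ for which some operator from $H^p$ to a $q$-Banach space has an extremal that is not outer. A $q$-Banach space is also a $q'$-Banach space for $q'<q$. It therefore suffices to prove that $Q$ is nonempty and that $q_*=\sup Q$ is less than $1$.

\emph{The set $Q$ is nonempty.} Let $N_q(g)$ be the infimum of $(\sum_j\|g_j\|_p^q)^{1/q}$ over all finite decompositions $g=\sum_jg_j$ in $H^p$. Then
\[(1-|a|^2)^{1/p}|g(a)|\leq N_q(g)\leq\|g\|_p,\qquad a\in\D,\]
and the completion of $H^p$ under $N_q$ is a $q$-Banach space, the $q$-Banach envelope. If $N_q(z)=1$, then $z$ is an extremal for the inclusion of $H^p$ in this space.

Suppose instead that $N_q(z)<1$ for every $q$ in $(p,1]$. Choose $q_n<1$ decreasing to $p$ and decompositions $z=\sum_jg_{n,j}$ with $\sum_j\|g_{n,j}\|_p^{q_n}<1$, ordered by decreasing norm. The bound $\|g_{n,j}\|_p\leq j^{-1/q_1}$ is summable in $j$. Along a subsequence, we thus have $g_{n,j}\to g_j$ locally uniformly, $z=\sum_jg_j$, and $\sum_j\|g_j\|_p^p\leq1$. This forces equality in $|\sum_jg_j|^p\leq\sum_j|g_j|^p$ almost everywhere on $\T$, so at almost every point only one term is nonzero. A nonzero function in $H^p$ is nonzero almost everywhere, so one of the $g_j$ equals $z$.

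Hence $\|g_{n,1}\|_p\to1$ and $\varepsilon_n=(\sum_{j\geq2}\|g_{n,j}\|_p^{q_n})^{1/q_n}\to0$. We have $|g_{n,1}(z)-z|\leq C\varepsilon_n$ for $|z|\leq1/2$. For large $n$, Rouch\'e's theorem gives a zero of $g_{n,1}$ in $|z|<1/2$, and Jensen's formula then gives
\[\|g_{n,1}\|_p\geq2\exp\int_\T\log|g_{n,1}(\zeta/2)|\,dm(\zeta)\geq1-2C\varepsilon_n.\]
It follows that $1>\|g_{n,1}\|_p^{q_n}+\varepsilon_n^{q_n}\geq1-2C\varepsilon_n+\varepsilon_n^{q_1}$, which is false for large $n$.

\emph{The supremum of $Q$ is less than $1$.} Let $f$ be an extremal for an operator into a $q$-Banach space, and let $d\mu=|f|^p\,dm$. If $h$ is bounded on $\T$ and $hf$ is in $H^p$, then the decomposition $f=(1-th)f+thf$ gives
\begin{equation}\label{eq:split}
1\leq\|1-th\|_{p,\mu}^q+|t|^q\|h\|_{p,\mu}^q,\qquad t\in\mathbb{C}.
\end{equation}
Estimating the first term by $\|1-th\|_{2,\mu}^q$ and taking $t=\overline{\E h}/\|h\|_{2,\mu}^2$, we obtain
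\begin{equation}\label{eq:nash}
|\E h|^{2-q}\leq\frac{2}{q}\,\|h\|_{2,\mu}^{2-2q}\,\|h\|_{p,\mu}^q.
\end{equation}

Suppose that $q_j$ in $Q$ tend to $1$, with corresponding extremals $f_j$ whose inner factors $I_j$ are nonconstant. We may assume that $w_j=|f_j|^p$ is centered and that $d\mu_j=w_j\,dm$ converges weak-$*$ to a measure $\mu$. Passing to the limit in \eqref{eq:split} and then letting $t\to0$, we find that
\begin{equation}\label{eq:limit}
\Bigl|\int_\T h\,d\mu\Bigr|\leq\|h\|_{p,\mu}
\end{equation}
for $h$ in the disc algebra. High powers of $(1+\overline{\xi}z)/2$ show that $\mu(\{\xi\})\leq\mu(\{\xi\})^{1/p}$ for every $\xi$ in $\T$. Since $\int\zeta\,d\mu=0$, the measure $\mu$ has no atoms.

We next show that $w_j$ converges uniformly. Constants below are independent of $j$ and $\xi$. Let $M_j(y)=\int|k_y(\overline{\xi}\zeta)|^2\,d\mu_j(\zeta)$ and fix an integer $n\geq2/p$. By \eqref{eq:nash},
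\begin{equation}\label{eq:kn}
\Bigl|\int_\T k_t(\overline{\xi}\zeta)^n\,d\mu_j(\zeta)\Bigr|\leq CM_j(t)^{1+\beta_0},
\end{equation}
where $\beta_0>0$ is the least value of $\beta$ among the pairs $(p,q_j)$. The elementary identity
\begin{equation}\label{eq:reproduce}
\frac{k_y}{y}=(n-1)\int_y^\infty\Bigl(1-\frac{y}{t}\Bigr)^{n-2}k_t^n\,\frac{dt}{t^2}
\end{equation}
then gives $M_j(y)/y\leq C+C\int_y^1M_j(t)^{1+\beta_0}t^{-2}\,dt$ for $y\leq1$. By Gr\"onwall's inequality,
\begin{equation}\label{eq:gronwall}
M_j(y)\leq Cy\exp\Bigl(C\int_y^1M_j(t)^{\beta_0}\,\frac{dt}{t}\Bigr).
\end{equation}
The function $M_j$ is increasing, and $M_j(y)$ converges uniformly in $\xi$ for each $y$. As $\mu$ has no atoms, there is $y_0>0$ such that $CM_j(t)^{\beta_0}\leq1/2$ for all $t\leq y_0$, all $\xi$, and all large $j$. For such $j$, \eqref{eq:gronwall} gives $M_j(y)\leq Cy^{1/2}$, and a second application gives $M_j(y)\leq Cy$. We can now integrate \eqref{eq:reproduce} and let $y\to0$ to obtain
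\[w_j(\xi)=(n-1)\int_0^\infty\Bigl(\mre\int_\T k_t(\overline{\xi}\zeta)^n\,d\mu_j(\zeta)\Bigr)\frac{dt}{t^2}\]
for almost every $\xi$. The inner integral converges uniformly in $\xi$ for each $t$, and it is bounded by $C\min(t^{1+\beta_0},1)$ in view of \eqref{eq:kn}. Hence $w_j$ converges in $L^\infty(\T)$ to a density $w$ of $\mu$.

By dilation, \eqref{eq:limit} now extends to $H^\infty$. Thus $w$ is admissible for $(p,1)$, with $Sh=\int h\,d\mu$. Lemma~\ref{lem:bound} shows that $1/C\leq w_j\leq C$ for large $j$.

Normalize $I_j$ so that $\rho_j=I_j(0)\geq0$. The distribution of $I_j$ under $m$ is $P_{\rho_j}\,dm$, so its distribution $\lambda_j$ under $\mu_j$ has density comparable to $P_{\rho_j}$. Fix $s$ with $\max(p,1/2)<s<1$. For $h=1-\mre I_j$, we get
\[\int_\T h\,d\mu_j\geq c(1-\rho_j)\qquad\text{and}\qquad\int_\T(h^2+h^s)\,d\mu_j\leq C(1-\rho_j),\]
where the second estimate uses $P_\rho(\zeta)\leq C(1-\rho)|1-\zeta|^{-2}$. Now \eqref{eq:nash} gives $1-\rho_j\leq C(1-\rho_j)^{q_j/s}$, so $\rho_j$ stays away from $1$. A subsequence of $\lambda_j$ therefore converges weak-$*$ to a probability measure $\lambda$ with bounded density. Taking $t=1/2$ in \eqref{eq:split} and passing to the limit, we arrive at
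\[2\leq\|1+\mre\zeta\|_{p,\lambda}+\|1-\mre\zeta\|_{p,\lambda}.\]
We finish as in~\cite{BSo}. Since $\mre\zeta$ is not constant $\lambda$-almost everywhere, the right-hand side is strictly smaller than the corresponding sum of $L^1(\lambda)$ norms, which is $2$. This contradiction shows that $q_*<1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABL} V.~Andersson, K.~Bampouras, and A.~Llinares, \emph{Extremal properties of the backward shift operator on Hardy spaces}, arXiv:2612.08959 (2026).

\bibitem{BBSS} A.~Bondarenko, O.~F. Brevig, E.~Saksman, and K.~Seip, \emph{Linear space properties of $H^p$ spaces of Dirichlet series}, Trans. Amer. Math. Soc. \textbf{372} (2019), 6677--6702.

\bibitem{Bourgain} J.~Bourgain, \emph{New Banach space properties of the disc algebra and $H^\infty$}, Acta Math. \textbf{152} (1984), 1--48.

\bibitem{BSa} O.~F. Brevig and E.~Saksman, \emph{Coefficient estimates for $H^p$ spaces with $0<p<1$}, Proc. Amer. Math. Soc. \textbf{148} (2020), 3911--3924.

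\bibitem{BSo} O.~F. Brevig and \O.~S\o vik, \emph{Extremals for linear functionals on $H^p$ are outer when $0<p<1$}, arXiv:2610.21788 (2026).

\bibitem{BR} Kh.~Kh. Burchaev and G.~Yu. Ryabykh, \emph{Properties of extremal elements in the duality relation for Hardy spaces}, Vladikavkaz. Mat. Zh. \textbf{20} (2018), no.~4, 5--19.

\bibitem{BRR} Kh.~Kh. Burchaev, V.~G. Ryabykh, and G.~Yu. Ryabykh, \emph{An extremal problem in the Hardy space $H_p$, $0<p<\infty$}, Siberian Math. J. \textbf{58} (2017), 392--404.

\bibitem{CZ} A.~P. Calder\'on and A.~Zygmund, \emph{A note on the interpolation of linear operations}, Studia Math. \textbf{12} (1951), 194--204.

\bibitem{dLR} K.~de Leeuw and W.~Rudin, \emph{Extreme points and extremum problems in $H_1$}, Pacific J. Math. \textbf{8} (1958), 467--485.

\bibitem{DE} A.~Douady and C.~J. Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. \textbf{157} (1986), 23--48.

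\bibitem{Duren} P.~L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, New York, 1970.

\bibitem{Glimm} J.~Glimm, \emph{Boson fields with nonlinear self-interaction in two dimensions}, Comm. Math. Phys. \textbf{8} (1968), 12--25.

\bibitem{HS} H.~Helson and G.~Szeg\H{o}, \emph{A problem in prediction theory}, Ann. Mat. Pura Appl. (4) \textbf{51} (1960), 107--138.

\bibitem{Weissler} F.~B. Weissler, \emph{Two-point inequalities, the Hermite semigroup, and the Gauss--Weierstrass semigroup}, J. Funct. Anal. \textbf{32} (1979), 102--121.

\end{thebibliography}

\end{document}
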